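# A short proof of global stability for the sheared Boltzmann equation on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan, Liu and Shen proved that the self-similar profile of uniform shear flow for cutoff Maxwell molecules is stable under periodic perturbations, and they determined the growth of the energy. We give a short proof of a stronger statement. No spatial derivative of the data is needed, and the whole rescaled solution converges exponentially to a dilate of the profile. The proof uses one weighted supremum norm, one linear estimate obtained by compactness, and one scalar moment identity.

## 1. Introduction

### Setting

On $\mathbb T^3\times\mathbb R^3$, with $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, consider

$$\partial_tF+v\cdot\nabla_xF-\alpha v_2\partial_{v_1}F=Q(F,F),\qquad F(0)=F_0. \tag{1}$$

Here $Q(f,g)=Q^+(f,g)-\nu f\int g\,dv$ and

$$Q^+(f,g)(v)=\int_{\mathbb R^3}\int_{\mathbb S^2}B_0(z)f(v')g(v_*')\,d\omega\,dv_*,\qquad z=\frac{v_*-v}{|v_*-v|}\cdot\omega,$$

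where $v'=v+((v_*-v)\cdot\omega)\omega$ and $v_*'=v+v_*-v'$. The kernel satisfies $0\le B_0(z)\le C_B|z|$ and is not almost everywhere zero. We may take it even. Put

$$\nu=\int_{\mathbb S^2}B_0\,d\omega,\qquad b_0=3\pi\int_{-1}^1B_0(z)z^2(1-z^2)\,dz,$$

and let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $w_l=\langle v\rangle^{2l}=(1+|v|^2)^l$.

For large $l$, and for $\alpha>0$ small in terms of $l$, the self-similar profile $G$ and its rate $\beta=-\frac\alpha3\int v_1v_2G\,dv$ satisfy [DL, Theorem 1.1]

$$\begin{gathered}-\beta\nabla_v\cdot(vG)-\alpha v_2\partial_{v_1}G=Q(G,G),\qquad \int(1,v,|v|^2)G\,dv=(1,0,3),\\ \|w_l(G-\mu)\|_\infty\le C_l\alpha,\qquad 0<\beta\le C\alpha^2.\end{gathered} \tag{2}$$

This defines the object whose stability we study. Section 5 shows that our estimates also construct it.

### Known results

For the spatially homogeneous equation, James, Nota and Velázquez [JNV] constructed self-similar profiles as measures. Bobylev, Nota and Velázquez [BNV] proved convergence to them in a weak topology. Duan and Liu [DL] constructed the smooth profile (2) and studied its stability.

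The best result I know for (1) is Theorem 1.1 of Duan, Liu and Shen [DLS]. It gives global existence, uniqueness, nonnegativity and conclusions (a), (b), (d) below, with $\varepsilon$ replaced by the larger quantity $\sum_{k=0,1}\|w_l\partial_x^k(F_0-G)\|_\infty$. Their proof combines Caflisch's decomposition into a coupled system, $L^\infty$–$L^2$ estimates, macro–micro energy estimates at two levels of regularity, and the diagonalization of a moment matrix.

Chang and Zhong [CZ] extended that scheme to the Vlasov–Poisson–Boltzmann system. The inhomogeneous simple-shear result of [LPZ] concerns data near vacuum in the whole space. I know of no other proof of the theorem of [DLS].

### The result

Write $f(t,x,v)=e^{3\beta t}F(t,x,e^{\beta t}v)$, $\bar f=\int_{\mathbb T^3}f\,dx$ and $G_\theta(v)=\theta^{-3}G(v/\theta)$.

**Theorem.** *For every sufficiently large $l$ there are $\alpha_0,\varepsilon_0,\lambda,C>0$, depending only on $l$ and $B_0$, with the following property. Let $0<\alpha\le\alpha_0$, and let $F_0\ge0$ satisfy*

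$$\varepsilon:=\|w_l(F_0-G)\|_\infty\le\varepsilon_0,\qquad \iint(1,v)(F_0-G)\,dx\,dv=0.$$

*Then (1) has a global solution $F\ge0$. It is unique among solutions for which $w_lF$ is bounded on bounded time intervals. There is $\theta>0$ with $|\theta-1|\le C\varepsilon$ such that, for all $t\ge0$:*

**(a)** $\|w_l(f(t)-G)\|_\infty\le C\varepsilon$.

**(b)** $\|w_l(f(t)-\bar f(t))\|_\infty\le C\varepsilon e^{-\lambda t}$.

**(c)** $\|w_l(f(t)-G_\theta)\|_\infty\le C\varepsilon e^{-\lambda t}$.

**(d)** *With $\mathbf E(t)=e^{-2\beta t}\iint|v|^2F\,dx\,dv-3$ and $\mathbf E(\infty)=3(\theta^2-1)$,*

$$|\mathbf E(t)-\mathbf E(\infty)|\le C\varepsilon e^{-\lambda t},\qquad \Big|\iint|v|^2F\,dx\,dv-e^{2\beta t}\big(3+\mathbf E(\infty)\big)\Big|\le C\varepsilon e^{-\lambda t/2}.$$

This contains [DLS, Theorem 1.1]. The removal of the hypothesis on $\partial_xF_0$ and conclusion (c) are new.

### What makes the proof shorter

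The linear problem has two obstacles. The shear is incompatible with Gaussian weights, and the transport speed $e^{\beta t}$ in the equation for $f$ is unbounded.

We argue by contradiction with $\alpha\to0$. A covering map $x\mapsto Nx$ of the torus brings the speed into $[1,2)$ without changing our norm. The limit then solves the linearized equation *without shear*, and the H-theorem shows that it vanishes.

The resulting estimate is applied to the difference between $f$ and three other solutions: a translate of $f$, the profile $G$, and $G_\theta$. No decomposition of the solution, derivative estimate, macroscopic system, spectral gap or matrix diagonalization is needed. The weighted collision bounds, which [DLS] quotes, are proved here. The price of compactness is that the constants are not explicit.

Several ideas are borrowed. Smallness of the gain term for high polynomial weights goes back to [AEP] and [DL]. Iterating Duhamel's formula to turn a velocity integral into a space integral is due to Vidav [V] and Guo [G], and Guo also uses contradiction arguments for $L^2$ coercivity. Passing from polynomial to Gaussian weights is in the spirit of [GMM]. The cancellation in Lemma 6 is the null structure of [DLS], and the quadratic form used there appears in the formula for the limiting energy in [CZ].

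### Conventions

We use the weight and norm

$$m(v)=\Big(1+\frac{|v|^2}{2l}\Big)^{-l},\qquad \|h\|=\sup_{x,v}\frac{|h(x,v)|}{m(v)}.$$

Then $\mu\le m$ and $w_l^{-1}\le m\le(2l)^lw_l^{-1}$. Functions are Borel and bounds hold everywhere, after changing $F_0$ on a null set. Transport equations are understood in integrated form along characteristics. Constants $C$ depend only on $l$ and $B_0$. We set

$$\Pi h=\iint(1,v,|v|^2)\,h\,dx\,dv.$$

## 2. The collision operator

The linearization at $\mu$ is $\mathcal Lh=Q(h,\mu)+Q(\mu,h)=Kh-\nu h$, where

$$Kh=Q^+(h,\mu)+Q^+(\mu,h)-\nu\mu\int h\,dv.$$

Let $K^+$ be the same operator with a plus sign in the last term, so that $|Kh|\le K^+|h|$. Put $\gamma(v)=e^{-|v|^2/3}$.

**Lemma 1.** *Let $l\ge3$ be large enough. Then*

$$\|Q^+(f,g)\|+\|Q(f,g)\|\le C\|f\|\,\|g\|. \tag{3}$$

*Moreover, there is $R$ such that both $W=m$ and $W=\gamma$ satisfy*

$$K^+W\le CW\ \text{ on }\mathbb R^3,\qquad K^+W\le\tfrac\nu2W\ \text{ for }|v|\ge R. \tag{4}$$

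*Proof.* Put $E=|v|^2+|v_*|^2$ and $D=\frac12|v-v_*||v+v_*|$, so that $D^2=E^2/4-(v\cdot v_*)^2$. Under the measure $|z|\,d\omega$, of mass $2\pi$, the point $v'$ is uniformly distributed on the sphere with diameter $[v,v_*]$. Hence $|v'|^2$ is uniform on $[E/2-D,E/2+D]$. For $\psi\ge0$ this gives

$$\int B_0\,\psi(|v'|^2,|v_*'|^2)\,d\omega\le\pi C_B\int_{-1}^1\psi\big(\tfrac E2+Ds,\tfrac E2-Ds\big)\,ds. \tag{5}$$

First take $m_0=\langle v\rangle^{-2l}$. Set $a=(1+E/2)^2$ and $b=a-D^2=1+E+(v\cdot v_*)^2$. By (5) and $s^2\le |s|$,

$$\int B_0\,m_0(v')m_0(v_*')\,d\omega\le2\pi C_B\int_0^1\big(a-(a-b)s\big)^{-l}ds\le2\pi C_B\Big[\frac{2b^{1-l}}{(l-1)a}+\Big(\frac2a\Big)^l\Big].$$

For the last inequality, integrate exactly if $b\le a/2$, and bound the integrand by $b^{-l}$ otherwise.

Now integrate in $v_*$, using $a\ge\frac14(\langle v\rangle^2+|v_*|^2)^2$. Split $v_*$ into components parallel and orthogonal to $v$, and put $y=v_*^\parallel+v_*^\perp/\langle v\rangle$. Then $b=\langle v\rangle^2\langle y\rangle^2$ and $dv_*=\langle v\rangle^2dy$. Bernoulli's inequality $\langle y\rangle^{2l-2}\ge(1+\frac{l-1}2|y|^2)^2$ gives $\int\langle y\rangle^{2-2l}dy=O(l^{-3/2})$. Therefore

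$$Q^+(m_0,m_0)\le\big(C_0l^{-5/2}+C\langle v\rangle^{3-2l}\big)m_0,$$

with $C_0$ independent of $l$. Dilating velocities by $\sqrt{2l}$ multiplies $Q^+$ by $(2l)^{3/2}$, so

$$Q^+(m,m)\le\big(3C_0/l+C\langle v\rangle^{3-2l}\big)m.$$

This proves (3). Since $\mu\le m$ and $\mu=o(m)$ at infinity, it also proves (4) for $W=m$ once $6C_0/l<\nu/2$.

For $W=\gamma$, use $\gamma(v')\mu(v_*')\le\gamma(v)\gamma(v_*)e^{-|v_*'|^2/6}$ and the same bound with $v'$ and $v_*'$ exchanged. Then (5) gives

$$\frac{K^+\gamma}{\gamma}(v)\le C\int\gamma(v_*)\min(1,D^{-1})\,dv_*+Ce^{-|v|^2/6}.$$

The right side is bounded, and it tends to $0$ as $|v|\to\infty$ by dominated convergence. ∎

Fix such an $l$ from now on.

**Lemma 2.** *We have $Kh(v)=\int k(v,u)h(u)\,du$, where $\int|k(v,u)|m(u)\,du\le Cm(v)$ and the map $v\mapsto k(v,\cdot)$ is continuous into $L^1(m\,du)$.*

*Proof.* In Carleman's variables $p=v'-v$ and $p'=v_*'-v\in p^\perp$, the measure $dv_*\,d\omega$ becomes $2|p|^{-2}dp'\,dp$. The measure $|p|^{-1}dp'\,dp$ is $\delta(p\cdot p')$ on $\mathbb R^6$, so it is symmetric in $p$ and $p'$. Thus $k(v,u)=k_0(v,u-v)-\nu\mu(v)$, where

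$$k_0(v,p)=\frac1{|p|}\int_{p^\perp}\big(J(p,p')+J(p',p)\big)\mu(v+p')\,dp',\qquad J(p,p')=\frac2{|p|}B_0\Big(\frac{|p|}{|p+p'|}\Big).$$

Both values of $J$ are at most $2C_B/|p+p'|\le2C_B/|p|$. Hence $|k_0|+|\nabla_vk_0|\le C|p|^{-2}$. Continuity follows from this bound, the continuity of translations in $L^1_{\rm loc}$, and $m\in L^1$. The integral bound follows from (4). ∎

We also need two classical facts; see [TM] and [CIP].

**Moments.** The function $Q(f,f)$ has zero mass and momentum. Let $q$ be a quadratic form, let $q^\circ=q-\frac13(\operatorname{tr}q)|v|^2$, and put $\rho=\int f\,dv$ and $j=\int vf\,dv$. Then

$$\int q\,Q(f,f)\,dv=-2b_0\Big(\rho\int q^\circ f\,dv-q^\circ(j)\Big). \tag{6}$$

This follows from the weak form of $Q$, because the mean of $q(v')+q(v_*')-q(v)-q(v_*)$ over rotations of $\omega$ about $v_*-v$ is $-3z^2(1-z^2)q^\circ(v_*-v)$.

**Linearized H-theorem.** If $h=\mu\phi$ and $|h|\le C\gamma$, then

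$$\int\frac{h\,\mathcal Lh}{\mu}\,dv=-\frac14\iiint B_0\,\mu\mu_*(\phi'+\phi_*'-\phi-\phi_*)^2\,d\omega\,dv_*\,dv\le0. \tag{7}$$

Equality holds exactly for $h\in\mathcal N:=\operatorname{span}\{\mu,v_i\mu,|v|^2\mu\}$, and $\mathcal L$ vanishes on $\mathcal N$.

Since $B_0$ may vanish on a set of angles, we check the equality case by the Fourier method of [B, GTW]. Equality gives $\mathcal Lh=0$. Subtract an element of $\mathcal N$ so that $h$ has zero mass, momentum and energy. By (6), linearized at $\mu$, all second moments of $h$ vanish. So $d=\sup|\hat h(\xi)|/|\xi|^3$ is finite. With $\xi^-=(\xi\cdot\omega)\omega$, $\xi^+=\xi-\xi^-$ and $z=\omega\cdot\xi/|\xi|$, Bobylev's identity reads

$$\nu\hat h(\xi)=\int B_0(z)\big[\hat h(\xi^+)\hat\mu(\xi^-)+\hat\mu(\xi^+)\hat h(\xi^-)\big]d\omega.$$

Thus $\nu d\le d\int B_0(z)\big(|z|^3+(1-z^2)^{3/2}\big)d\omega$. The last integral is less than $\nu$, so $d=0$.

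## 3. The linear estimate

For $\alpha,\beta\ge0$ and $\kappa>0$, put

$$Av=\beta v+\alpha v_2e_1,\qquad \mathcal T_\kappa=\partial_t+\kappa e^{\beta t}v\cdot\nabla_x-Av\cdot\nabla_v,\qquad\mathcal T=\mathcal T_1.$$

The backward characteristics of $\mathcal T_\kappa$ are

$$\Phi_s(t,x,v)=\big(t-s,\ x-M(t,s)v,\ e^{sA}v\big),\qquad M(t,s)v=\kappa e^{\beta t}\big(sv+\tfrac12\alpha s^2v_2e_1\big).$$

Since $|e^{sA}v|\ge e^{-s|A|}|v|$ for $s\ge0$, we have

$$m(e^{sA}v)\le e^{2l|A|s}m(v). \tag{8}$$

We always assume $2l|A|\le\nu/2$. For functions on $\Omega=(-\infty,0]\times\mathbb T^3\times\mathbb R^3$, define

$$\mathcal D_{\alpha,\beta,\kappa}h=\int_0^\infty e^{-\nu s}\,h\circ\Phi_s\,ds.$$

Call $g$ an *ancient solution* if $|g|\le m$ on $\Omega$ and $g=\mathcal D_{0,0,\kappa}Kg$ for some $\kappa>0$. Such a function solves the unsheared equation $\partial_tg+\kappa v\cdot\nabla_xg=\mathcal Lg$.

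**Lemma 3 (compactness).** *Let $\alpha_n,\beta_n,\eta_n\to0$ and $\kappa_n\to\kappa>0$. Suppose that on $\Omega$*

$$|g_n|\le m,\qquad|g_n-\mathcal D_{\alpha_n,\beta_n,\kappa_n}Kg_n|\le\eta_nm. \tag{9}$$

*Then a subsequence converges locally uniformly to a continuous ancient solution.*

*Proof.* Regard the $g_n$ as periodic functions of $x\in\mathbb R^3$. Pass to a subsequence such that $g_n/m\rightharpoonup\chi$ weakly-$*$ in $L^\infty$. Let $Z_n=(t_n,x_n,v_n)\to Z=(t,x,v)$ be any convergent sequence in $\Omega$.

By Lemma 2, $Kg_n(Z_n)=\int k(v,u)g_n(t_n,x_n,u)\,du+o(1)$. Inserting (9) gives

$$Kg_n(Z_n)=\int_0^\infty\!\!\iint e^{-\nu s}k(v,u)\,k(e^{sA_n}u,u')\,g_n\big(\Psi_n(s,u,u')\big)\,du'\,du\,ds+o(1),$$

where $\Psi_n(s,u,u')=(t_n-s,\ x_n-M_n(t_n,s)u,\ u')$.

Replacing $k(e^{sA_n}u,u')$ by $k(u,u')$ costs $o(1)$. Indeed, after integration in $u'$ the error tends to zero for each $(s,u)$ by Lemma 2, and by (8) it is dominated by $Ce^{-\nu s/2}|k(v,u)|m(u)$. Hence

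$$Kg_n(Z_n)=\int\varphi\cdot\big((g_n/m)\circ\Psi_n\big)+o(1),\qquad\varphi=e^{-\nu s}k(v,u)k(u,u')m(u')\in L^1.$$

We claim that this converges to

$$H(Z):=\int\varphi\cdot(\chi\circ\Psi),\qquad\Psi(s,u,u')=(t-s,\ x-\kappa su,\ u').$$

Since $|g_n/m|\le1$, it suffices by density to check this with $\varphi$ replaced by a function in $C_c((0,\infty)\times\mathbb R^6)$. Change variables by $\Psi_n$. The matrices $M_n(t_n,s)$ converge to the invertible matrix $\kappa s\,\mathrm{Id}$, locally uniformly in $s>0$. So the transformed test functions, including their Jacobians, converge uniformly and have supports in a fixed compact set. Weak-$*$ convergence now proves the claim.

Thus $Kg_n(Z_n)\to H(Z)$ whenever $Z_n\to Z$. By (9) and dominated convergence,

$$g_n(Z_n)\to g(Z):=\mathcal D_{0,0,\kappa}H(Z)\qquad\text{whenever }Z_n\to Z.$$

This means that $g$ is continuous and that $g_n\to g$ locally uniformly. Dominated convergence then gives $Kg_n\to Kg$ pointwise, so $H=Kg$. ∎

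**Lemma 4 (Liouville property).** *A continuous ancient solution with $\Pi g(t)=0$ for all $t\le0$ is zero.*

*Proof.* We first show that $g$ has Gaussian decay. Choose $C_*$ with $m\le C_*\gamma$ on $\{|v|\le R\}$. Suppose $|g|\le C_*\gamma+\eta m$, which holds for $\eta=1$. For $|v|\ge R$, the integral equation and (4) give

$$|g|\le\nu^{-1}K^+(C_*\gamma+\eta m)\le\tfrac12(C_*\gamma+\eta m).$$

For $|v|\le R$ we have $|g|\le C_*\gamma$. So $\eta$ can be halved, and by iteration $|g|\le C_*\gamma$.

Now $|\mathcal Lg|\le C\gamma$ and $\gamma^2/\mu\in L^1$. Hence $\mathcal H_g(t)=\iint g^2/\mu\,dx\,dv$ is bounded, and integration along characteristics gives

$$\mathcal H_g(t_2)-\mathcal H_g(t_1)=2\int_{t_1}^{t_2}\!\!\iint\frac{g\,\mathcal Lg}\mu\,dx\,dv\,dt\le0\qquad(t_1\le t_2). \tag{10}$$

So $\mathcal H_g(t)$ tends to its supremum $\mathcal H_*$ as $t\to-\infty$. We show that $\mathcal H_*=0$, as in LaSalle's invariance principle.

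By Lemma 3, a subsequence of the translates $g(t-n,x,v)$ converges to a continuous ancient solution $\tilde g$. By dominated convergence, $\Pi\tilde g=0$ and $\mathcal H_{\tilde g}\equiv\mathcal H_*$. By (10), the equality case of (7), and continuity, $\tilde g(t,x,\cdot)\in\mathcal N$ for all $(t,x)$. Thus $\mathcal L\tilde g=0$, and $\tilde g$ solves the free transport equation.

The spatial Fourier coefficients $P_\xi(t,v)$ of $\tilde g/\mu$ are therefore polynomials in $v$ satisfying

$$P_\xi(-1,v)=e^{2\pi i\kappa\xi\cdot v}P_\xi(0,v).$$

For $\xi\ne0$ this forces $P_\xi(0,\cdot)=0$. So $\tilde g(0)$ is independent of $x$, lies in $\mathcal N$, and has $\Pi\tilde g(0)=0$. Hence $\tilde g(0)=0$ and $\mathcal H_*=0$. ∎

**Proposition 5.** *There are $\delta_1,C_1>0$ with the following property. Let $0\le\alpha,\beta\le\delta_1$ and $T>0$. If $\mathcal Th=\mathcal Lh+S$ on $[0,T]$, with $\|h\|$ and $\|S\|$ bounded there, then*

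$$\sup_{[0,T]}\|h\|\le C_1\Big(\|h(0)\|+\sup_{[0,T]}\|S\|+\sup_{[0,T]}|\Pi h|\Big).$$

*Proof.* Suppose not. Then there are $\alpha_n,\beta_n\to0$ and solutions $h_n$ on $[0,T_n]$ such that $\sup\|h_n\|=1$ while the bracket on the right tends to $0$. Choose points with $|h_n(t_n,x_n,v_n)|\ge\frac34m(v_n)$. Extend $h_n$ by zero to negative times, and define on $\Omega$

$$g_n(t,x,v)=h_n(t_n+t,\ x_n+N_nx,\ v),\qquad N_n=\lfloor e^{\beta_nt_n}\rfloor.$$

Since $N_n$ is a positive integer, $x\mapsto x_n+N_nx$ is a measure-preserving map of $\mathbb T^3$. Thus $|g_n|\le m$ and $\sup_t|\Pi g_n|\to0$. The substitution turns $\mathcal T$ into $\mathcal T_{\kappa_n}$, where

$$\kappa_n=e^{\beta_nt_n}/N_n\in[1,2).$$

Duhamel's formula for $(\mathcal T+\nu)h_n=Kh_n+S_n$, together with (8), gives (9) with $\eta_n=\|h_n(0)\|+\frac2\nu\sup\|S_n\|$. By Lemmas 3 and 4, $g_n\to0$ locally uniformly along a subsequence.

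Since $|g_n(0,0,v_n)|\ge\frac34m(v_n)$, we must have $|v_n|\to\infty$ along this subsequence. But (8) and (9) give

$$\frac34\le\eta_n+\int_0^\infty e^{-(\nu-2l|A_n|)s}\,\frac{K^+m}{m}\big(e^{sA_n}v_n\big)\,ds.$$

The integrand is at most $Ce^{-\nu s/2}$. By (4), its upper limit is at most $\frac\nu2e^{-\nu s}$ for each $s$. Fatou's lemma yields $\frac34\le\frac12$, a contradiction. ∎

## 4. Proof of the theorem

Take $\alpha$ small enough that $\beta\le\alpha\le1$. Equation (1) is equivalent to

$$\mathcal Tf=Q(f,f)+3\beta f,\qquad f(0)=F_0. \tag{11}$$

The equation is invariant under translations in $x$. Every $G_\theta$ is a stationary solution, because both $Q$ and $Av\cdot\nabla_v$ commute with mass-preserving dilations.

### Local theory

There are $\tau,C_2>0$, independent of $t_0$ and $\alpha$, with the following property. If $\|f(t_0)-\mu\|\le1$, then the solution exists on $[t_0,t_0+\tau]$ and satisfies

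$$\|f(t)-\mu\|\le C_2\big(\|f(t_0)-\mu\|+\alpha\big). \tag{12}$$

To see this, put $\Lambda=4\nu\int m\,dv$ and write the equation as

$$(\mathcal T+\Lambda)f=Q^+(f,f)+(\Lambda+3\beta-\nu\rho)f.$$

By (3) and (8), the associated Duhamel map is a contraction on $\{\sup_t\|f\|\le4\}$ for small $\tau$. It preserves nonnegativity when $f(t_0)\ge0$. Gronwall's inequality applied to

$$\mathcal T(f-\mu)=Q(f-\mu,f)+Q(\mu,f-\mu)+3\beta f+Av\cdot\nabla_v\mu$$

gives (12).

Gronwall's inequality for the difference of two solutions gives uniqueness. This includes distributional solutions in the stated class: they satisfy Duhamel's formula almost everywhere, and (3) also holds for essential suprema.

### An almost conserved moment

Call a solution *normalized* if $\iint(1,v)f\,dx\,dv=(1,0)$. This property persists in time, since mass is conserved and $\frac d{dt}\iint vf=-A\iint vf$. Moment computations up to order two are justified because $l\ge3$. Define

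$$r=\frac\alpha{b_0+\beta},\qquad q(v)=|v|^2-rv_1v_2+\frac{r^2}2v_2^2,\qquad I_f(t)=\iint qf\,dx\,dv.$$

**Lemma 6.** *A normalized solution satisfies $|I_f'|\le C\alpha\|f-\bar f\|^2$ almost everywhere.*

*Proof.* We have $Av\cdot\nabla q=2\beta q+2\alpha v_1v_2-\alpha rv_2^2$ and $q^\circ=q-(1+r^2/6)|v|^2$. Hence

$$Av\cdot\nabla q+2b_0q^\circ=c|v|^2,\qquad c=2\beta-b_0r^2/3.$$

Test (11) against $q$. By (6) and $\int(\rho-1)\,dx=0$,

$$I_f'=-c\iint|v|^2f\,dx\,dv-2b_0\int_{\mathbb T^3}\Big[(\rho-1)\int q^\circ\,(f-\bar f)\,dv-q^\circ(j)\Big]dx.$$

Taking $f=G$ shows that $c=0$, that is,

$$6\beta(b_0+\beta)^2=b_0\alpha^2. \tag{13}$$

The lemma follows because $(\rho-1,j)=\int(1,v)(f-\bar f)\,dv$ and the coefficients of $q^\circ$ are $O(\alpha)$. ∎

### Comparison of two solutions

**Lemma 7.** *There are $\delta,\lambda\in(0,1)$ such that the following holds for $\alpha\le\delta$. Let $f,g$ be normalized solutions that stay in $\mathcal B=\{\phi:\|\phi-\mu\|\le\delta\}$ on $[0,T]$. Then, for $\sigma\in\{0,\lambda\}$,*

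$$\sup_{[0,T]}e^{\sigma t}\|f-g\|\le C\Big(\|f(0)-g(0)\|+\sup_{[0,T]}e^{\sigma t}|I_f-I_g|\Big). \tag{14}$$

*Proof.* Take $\lambda=\delta\le\delta_1$. The function $h=e^{\sigma t}(f-g)$ solves $\mathcal Th=\mathcal Lh+S$ with

$$S=(3\beta+\sigma)h+Q(h,f-\mu)+Q(g-\mu,h),\qquad\|S\|\le C\delta\|h\|.$$

It has zero mass and momentum. Since $q-|v|^2$ has coefficients $O(\alpha)$,

$$|\Pi h|\le e^{\sigma t}|I_f-I_g|+C\delta\|h\|.$$

Apply Proposition 5, and choose $\delta$ small enough to absorb the terms $C\delta\sup\|h\|$. ∎

### Global existence, (a) and (b)

Suppose that $f$ stays in $\mathcal B$ on $[0,T]$. The constants below do not depend on $T$.

First take $g(t,x,v)=f(t,x+y,v)$ and $\sigma=\lambda$ in (14). Here $I_g=I_f$ and $\|f(0)-g(0)\|\le2\varepsilon$. Averaging over $y\in\mathbb T^3$ gives

$$\|f(t)-\bar f(t)\|\le C\varepsilon e^{-\lambda t}. \tag{15}$$

Lemma 6 then yields

$$|I_f'(t)|\le C\alpha\varepsilon^2e^{-2\lambda t},\qquad\text{and hence}\qquad|I_f(t)-I_G|\le C\varepsilon. \tag{16}$$

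Next take $\sigma=0$ and $g=G$, which lies in $\mathcal B$ for small $\alpha$ by (2). This gives

$$\|f(t)-G\|\le C\varepsilon. \tag{17}$$

In particular, $\|f(T)-\mu\|\le C_3(\varepsilon+\alpha)$ for a fixed $C_3$. Choose $\varepsilon_0$ and $\alpha_0$ so that $C_2\big(C_3(\varepsilon_0+\alpha_0)+\alpha_0\big)\le\delta$. By (12), $f$ extends to $[0,T+\tau]$ and stays in $\mathcal B$. By induction from $T=0$, the solution is global and nonnegative, and (15)–(17) hold for all times. This proves (a) and (b).

### The limit: (c) and (d)

By (16), the limit $I_f(\infty)$ exists and

$$|I_f(t)-I_f(\infty)|\le C\alpha\varepsilon^2e^{-2\lambda t}.$$

Since $I_G=3+O(\alpha)$, we can define $\theta>0$ by $\theta^2I_G=I_f(\infty)$. Then $|\theta-1|\le C\varepsilon$ and $I_{G_\theta}=I_f(\infty)$. Moreover,

$$\|G_\theta-\mu\|\le\|(G-\mu)_\theta\|+\|\mu_\theta-\mu\|\le C(\alpha+\varepsilon),$$

so $G_\theta\in\mathcal B$ after decreasing $\alpha_0$ and $\varepsilon_0$.

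Apply (14) with $\sigma=\lambda$ to the stationary pair $G,G_\theta$, divide by $e^{\lambda T}$, and let $T\to\infty$. This gives $\|G-G_\theta\|\le C|I_G-I_{G_\theta}|\le C\varepsilon$. Now apply (14) to the pair $f,G_\theta$:

$$\sup_{t\ge0}e^{\lambda t}\|f(t)-G_\theta\|\le C\big(\|F_0-G_\theta\|+\alpha\varepsilon^2\big)\le C\varepsilon.$$

This is (c).

Finally, $\mathbf E(t)-3(\theta^2-1)=\iint|v|^2(f-G_\theta)\,dx\,dv$, so (c) gives the first estimate in (d). Decrease $\alpha_0$ so that $2\beta\le\lambda/2$, and multiply by $e^{2\beta t}$ to get the second. The theorem is proved. ∎

## 5. Remark: the same estimates construct the profile

We used only the properties (2) of $G$, with the equation understood along characteristics. These also follow from the argument above.

For small $\alpha$, define $\beta$ as the positive root of (13), so that $\beta\le\alpha^2/(6b_0)$. Lemmas 6 and 7 then hold without reference to $G$. Let $f$ solve (11) with $f(0)=\mu$. It is independent of $x$, so $I_f$ is constant.

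The difference $h=f-\mu$ therefore satisfies $|\Pi h|\le C\alpha\|h\|$ and

$$\mathcal Th=\mathcal Lh+Q(h,h)+3\beta f+Av\cdot\nabla_v\mu.$$

Proposition 5, with the same absorption as in Lemma 7, gives $\|h\|\le C\alpha$ as long as $f\in\mathcal B$. By (12), this bound holds for all time.

Time translates of a homogeneous solution are solutions, so (14) gives $\|f(t+s)-f(t)\|\le C\alpha e^{-\lambda t}$ for all $s\ge0$. Thus $f(t)$ converges to a nonnegative normalized stationary solution within $C\alpha$ of $\mu$. A dilation by a factor $1+O(\alpha)$ makes its energy equal to $3$, which gives (2).

If two profiles satisfy (2), dilate one so that their values of $I$ agree. Then (14) with $\sigma=\lambda$ and $T\to\infty$ shows that they coincide, and the energy normalization forces the dilation to be trivial. So the profile constructed here is that of [DL].
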